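\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\def\proof{\smallskip\noindent{\it Proof.} }
\def\e{\epsilon}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bN{{\mathbb N}}
\def\bE{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\wh{\widehat}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title{Minimal topological actions realize prescribed measurable orbit equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $\Gamma$ be a free product of at least three groups of order two. We show that any countable family, and more generally any $\sigma$-compact family, of nonatomic ergodic $\Gamma$-actions is, up to orbit equivalence, exactly the family of ergodic measures of a minimal $\Gamma$-action on the Cantor set. The assumption of $\sigma$-compactness is sharp. For finitely generated $\Gamma$ we also determine all pairs of a Choquet simplex and a function on it which occur as the invariant measures and the cost function of a minimal $\Gamma$-action on the Cantor set.

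\section{Introduction}
\subsection{The result}
A minimal homeomorphism of an infinite compact space can have several ergodic measures, as Oxtoby \cite{Ox} showed, but by Dye's theorem they are all orbit equivalent. Ceccherini-Silberstein and Elek \cite{CE} proved that non-amenable groups behave differently. They found a minimal action of $\bZ_2*\bZ_2*\bZ_2*\bZ_2$ with two ergodic measures of different cost. Later Weiss \cite{We} gave, for every countably infinite group, a minimal action containing a copy of every free ergodic action. Elek \cite{El} made such an action free, and Zucker \cite{Zu} simplified the construction. For a non-amenable group these models carry continuum many orbit equivalence classes, by \cite{Ep}.

These results make certain classes appear, but they do not exclude any. Exact realization theorems are known for amenable groups. Kornfeld and Ormes \cite{KO} realize any countable family of nonatomic ergodic $\bZ$-actions by a minimal homeomorphism with no further ergodic measures, and minimal models preserving the whole simplex of invariant measures are built in \cite{Do2} and \cite{FH}. There, however, only the hyperfinite relation can occur.

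Our aim is to prescribe the orbit equivalence classes of all the ergodic measures. For $3\le k\le\infty$ let $\Gamma_k$ be the free product of $k$ groups of order two, with generators $s_1,s_2,\dots$. The group of \cite{CE} is $\Gamma_4$. A {\it $k$-relation} is the orbit relation of an ergodic, not necessarily free, measure preserving action of $\Gamma_k$ on a nonatomic standard probability space. By \cite{FM}, every ergodic countable measure preserving equivalence relation on such a space is an $\infty$-relation. We prove the following.
\begin{itemize}
\item Any nonempty finite or countable list of $k$-relations is the complete list of the ergodic measures of a minimal Cantor action of $\Gamma_k$. The same is true for continuous families with a $\sigma$-compact parameter space. There is also one minimal action which carries all $k$-relations (Theorem \ref{t2}).
\item These facts follow from a necessary and sufficient condition, valid on any metrizable Choquet simplex (Theorem \ref{t1}). In particular, a Cantor action of $\Gamma_k$ with invariant measures and without finite orbits can be replaced by a minimal one having the same simplex, so that corresponding ergodic measures are orbit equivalent.
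\item For finite $k$, a function on a metrizable Choquet simplex is the cost function of a minimal Cantor action of $\Gamma_k$ if and only if it is a decreasing limit of lower semicontinuous affine functions with values in $[1,k/2]$. The possible sets of costs of ergodic measures are exactly the nonempty analytic subsets of $[1,k/2]$ (Theorem \ref{t3}).
\item There is a Cantor family of relations of which only the $\sigma$-compact subfamilies can be realized, even if all countable groups and all compact metrizable spaces are allowed (Theorem \ref{t4}).
\end{itemize}
For example, $\Gamma_4$ has a minimal action with exactly two ergodic measures, one hyperfinite and the other orbit equivalent to a Bernoulli shift of $\Gamma_4$. Their costs are the extreme values $1$ and $2$.

\subsection{Spectra and costs}
Invariant measures are always Borel probability measures, and actions on compact spaces are continuous. We call two invariant measures orbit equivalent if their measured orbit relations are isomorphic. The {\it spectrum} of an action is the set of orbit equivalence classes of its ergodic measures. A family $(a_z)$ of measure preserving actions on $[0,1]$ is {\it continuous} if $z\mapsto a_z(\gamma)A$ is continuous in the measure algebra for every group element $\gamma$ and Borel set $A$.

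The {\it cost} $c(\mu)$ of an invariant measure is the infimum of $\sum_j\mu(\dom\phi_j)$ over all countable families of partial Borel isomorphisms $\phi_j$ generating the orbit relation almost everywhere. We use three facts from \cite{Ga} and \cite{KM}. The cost is at least $1$ if the orbits are infinite. The infimum is attained by any generating family whose graph has no cycles. The cost of $\mu$ is the integral of the costs of its ergodic components \cite[Corollary 18.6]{KM}. For Choquet theory we refer to \cite{Al}.

\subsection{The underlying minimal homeomorphism}\label{base}
By Downarowicz \cite{Do1}, every metrizable Choquet simplex $K$ is affinely homeomorphic to the simplex of invariant measures of a minimal homeomorphism $T$ of a Cantor set $Y$. Passing to a tower of height two, we may assume that $Y=Y_0\sqcup Y_1$, where $Y_0$ is clopen and $TY_0=Y_1$. We call this a {\it base system} for $K$, and write $\mu_p$ for the measure corresponding to $p\in K$.

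A homeomorphism $h:Y_0\to Y_1$ defines an involution $h\cup h^{-1}$ of $Y$. Let $s_1$ and $s_2$ act by the involutions defined by $T|_{Y_0}$ and $T^{-1}|_{Y_0}$. Together they have the same orbits as $T$. Suppose that the other $k-2$ generators are defined by homeomorphisms $h_i:Y_0\to Y_1$ preserving every $\mu_p$. Then the action of $\Gamma_k$ is minimal, and its invariant measures are exactly the $\mu_p$. Thus our task is to choose the maps $h_i$.

We first split off a hyperfinite subrelation of cost one from the given relations, continuously in the measure (Proposition \ref{slide}). We identify it with the orbit relation of $T$ (Proposition \ref{dye}). Then we turn the remaining edges into homeomorphisms (Proposition \ref{main}). Cost functions are treated in Section \ref{scost} and the obstruction in Section \ref{srigid}.

\section{Tame sets and castles}
Fix a metrizable Choquet simplex $K$ and nonempty closed faces $K_1\subseteq K_2\subseteq\dots$ whose union $L$ contains the set $\ex K$ of extreme points. Let $\rho_p$ be the probability measure on $\ex K$ with barycenter $p$. If $p\in K_n$, it is carried by $\ex K_n$.

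Let $W$ be a zero-dimensional compact metrizable space. A {\it field} on $W$ is an injective affine map $p\mapsto\nu_p$ from $L$ to $\Prob(W)$, weak$^*$ continuous on each $K_n$, such that $\nu_z$ is nonatomic for $z\in\ex K$. Then
\begin{equation}\label{bary}
\nu_p=\int\nu_z\,d\rho_p(z)\qquad(p\in L).
\end{equation}
A set is {\it null} if it is null for every $\nu_z$, $z\in\ex K$, and hence for every $\nu_p$. Borel sets and maps are considered modulo null sets. For a bounded Borel function $f$ put
$$\wh f(p)=\int f\,d\nu_p,\qquad \|f\|_n=\sup_{p\in K_n}\int|f|\,d\nu_p .$$
We use the same notation for sets, through their indicator functions.

A Borel set $A$ is {\it tame} if for all $n$ and $\e>0$ there is a clopen $U$ with $\|A\sd U\|_n<\e$. The tame sets form an algebra. A {\it tame function} is a finite linear combination of their indicators. For such an $f$ the function $\wh f$ is continuous on each $K_n$. Hence, by Dini's theorem, if tame functions $f_j$ decrease to zero, then $\|f_j\|_n\to0$ for each $n$. A {\it tame map} is a Borel bijection between tame sets which preserves every $\nu_p$, and under which images and preimages of tame sets are tame.

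A {\it tower} consists of a tame set $B$, its base, and tame maps $\iota_1=\mathrm{id},\iota_2,\dots,\iota_t$ defined on $B$. Its levels are the sets $\iota_iB$. A {\it castle} on a set is a finite collection of towers whose levels partition that set. The sets $\{\iota_1b,\dots,\iota_tb\}$ are the classes of the {\it relation of the castle}. By partitioning the bases we can cut a castle so that finitely many given tame sets become unions of levels.

A {\it filtration} is an increasing sequence $F_1\subseteq F_2\subseteq\dots$ of relations of castles on $W$ whose union $F$ is ergodic for every $\nu_z$, $z\in\ex K$. Fix one for the rest of this section. A tame map $\phi$ is {\it inner} if its domain is an increasing union of tame sets $A_j$ with $(x,\phi x)\in F_j$ for $x\in A_j$. Inverses, compositions and tame restrictions of inner maps are inner. Let $\bE_jf(x)$ be the average of $f$ over the $F_j$-class of $x$, and let $t_j(x)$ be the size of this class.

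\begin{lemma}\label{avg}
Let $f$ be tame. If $\wh f\le0$ on $K_n$, then $\|(\bE_jf)^+\|_n\to0$. If $|\wh f|\le\delta$ on $K_n$, then $\limsup_j\|\bE_jf\|_n\le\delta$. Moreover, $\|1/t_j\|_n\to0$.
\end{lemma}
\proof The functions $p\mapsto\int(\bE_jf)^+d\nu_p$ are continuous on $K_n$, and they decrease with $j$ by Jensen's inequality. If $\wh f\le0$ on $K_n$, they tend to zero on $\ex K_n$ by ergodicity and the reverse martingale theorem. By (\ref{bary}) they tend to zero on $K_n$, and by Dini's theorem they do so uniformly. For the second claim apply the first one to $\pm f-\delta$. Finally, $1/t_j$ decreases to zero, since each $\nu_z$ is nonatomic and $F$-ergodic.\qed

\begin{lemma}\label{comp}
If $A$ and $B$ are tame and $\wh A=\wh B$, then there is an inner map from $A$ onto $B$.
\end{lemma}
\proof Let $\tau_j$ permute cyclically the levels in each tower of $F_j$. List all powers of all $\tau_j$ as $g_1,g_2,\dots$, and define tame sets
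$$A_i=\Big(A\setminus\bigcup_{l<i}A_l\Big)\cap g_i^{-1}\Big(B\setminus\bigcup_{l<i}g_lA_l\Big).$$
The sets $A\setminus\bigcup A_i$ and $B\setminus\bigcup g_iA_i$ have equal measures, and no $F$-class meets both. By ergodicity they are null. The tails of both unions tend to zero in every norm $\|\cdot\|_n$. Therefore the map equal to $g_i$ on $A_i$ is tame, and it is inner.\qed

\begin{lemma}\label{sub}
Let $A$ be tame. Let $g:L\to\bR$ be affine and continuous on each $K_n$, with $0\le g\le\wh A$. Then $g=\wh B$ for some tame $B\subseteq A$.
\end{lemma}
\proof Starting from $B_0=\emptyset$, we construct tame sets $B_n\subseteq A$ such that $|\wh B_n-g|\le2^{-n}$ on $K_n$ and, for $n\ge2$, $\|B_n\sd B_{n-1}\|_{n-1}\le2^{2-n}$. Then $B=\liminf B_n$ is as required.

Put $\delta=2^{-n-2}$. The functions $\wh f$ with $f$ locally constant include the constants and separate the points of $K_n$. So they are dense among the continuous affine functions on $K_n$. Choose one with $|\wh f-g|\le\delta$ on $K_n$. Cut the castle of $F_j$ so that $A$ and $B_{n-1}$ are unions of levels and $f$ is constant on levels. In each tower, either add levels of $A$ to $B_{n-1}$ or remove levels from it, so that for the resulting set $B_n$ the value $\bE_j1_{B_n}$ is as close to $\bE_jf$ as possible. Then
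$$|\bE_j(1_{B_n}-f)|\le(-\bE_jf)^++(\bE_j(f-1_A))^++1/t_j .$$
By Lemma \ref{avg}, the right side has $n$-th norm at most $3\delta$ for large $j$. Hence $|\wh B_n-g|\le4\delta$ on $K_n$. For $n\ge 2$ we have $|\wh f-\wh B_{n-1}|\le9\delta$ on $K_{n-1}$. So for large $j$
$$\|B_n\sd B_{n-1}\|_{n-1}=\|\bE_j(1_{B_n}-1_{B_{n-1}})\|_{n-1}\le3\delta+10\delta<2^{2-n}.\qed$$

\noindent{\bf Note:} A base system for $K$ carries the field $(\mu_p)_{p\in L}$ and the following filtration. Take clopen sets decreasing to one point, and let the classes of $H_j$ be the orbit segments from one visit to the $j$-th set until just before the next. These are relations of clopen castles. Their union $H$ is the orbit relation of $T$ outside a single orbit, which is null. We always use this filtration on $Y$.

\section{A simultaneous Dye theorem}
The next proposition is proved by the classical back and forth method. For $K_n=K$ and free minimal actions of amenable groups with small boundaries, the corresponding theorem is due to Elliott and Niu \cite{EN}.

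\begin{proposition}\label{dye}
Let $\nu$ and $\mu$ be fields on $W$ and $Y$, with filtrations $(F_j)$ and $(H_j)$. There is a Borel bijection $\Theta$ between conull subsets of $W$ and $Y$ which carries each $\nu_p$ to $\mu_p$, the algebra of tame sets onto the algebra of tame sets, and $F$ onto $H$.
\end{proposition}
\proof Call a castle inner if its maps are inner. Let $\cC$ be a castle on $W$ and let $B$ be the union of its bases. Let $\cD$ be a castle on $B$, each of whose levels lies in one base of $\cC$. Composing the maps of $\cD$ with those of $\cC$ gives a castle $\cC\cD$ on $W$.

We claim that, given an inner $\cC$, a clopen set $U$ and $n$, there is an inner $\cD$ such that $U$ is a union of levels of $\cC\cD$ and
\begin{equation}\label{fill}
\|\{x:\mbox{the $F_n$-class of $x$ is not inside a class of }\cC\cD\}\|_n<2^{-n}.
\end{equation}
Since $\cC$ is inner, for large $j\ge n$ there is a tame $G\subseteq B$, with $\|B\setminus G\|_n$ as small as we wish, such that the $\cC$-class of every point of $G$ lies in one $F_j$-class. Cut the castle of $F_j$ along $G$, keep the levels inside $G$, and choose new bases among them. Add $B\setminus G$ as a tower of height one. After further cutting we get $\cD$ such that $\cC\cD$ is defined and $U$ is a union of its levels. An $F_n$-class which avoids the $\cC$-saturation of $B\setminus G$ lies in one class of $\cC\cD$. The classes of $F_n$ and of $\cC$ have bounded size, so (\ref{fill}) holds if $\|B\setminus G\|_n$ is small.

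Suppose that $\cC^*$ is an inner castle on $Y$ which copies $\cC$, in the sense that corresponding towers have equal heights and their bases have equal measures for all $p\in L$. By Lemma \ref{sub} we can split the bases of $\cC^*$ into sets with the same measures as the levels of $\cD$. By Lemma \ref{comp} we can join these sets into towers. This gives a copy $\cC^*\cD^*$ of $\cC\cD$.

Start from the trivial castles. Apply the claim in $W$ for odd $n$ and in $Y$ for even $n$, copying the result each time, and let $U$ run through all clopen sets on both sides. The correspondence $V\mapsto V^*$ of levels extends to an isomorphism, modulo null sets, of two countable algebras of tame sets. It preserves all the measures, and both algebras contain the clopen sets.

For $x$ outside a null set, the clopen subsets of $Y$ whose partners contain $x$ form an ultrafilter. Let $\Theta(x)$ be its limit. Then $\Theta_*\nu_p=\mu_p$, and approximation by clopen sets gives $\Theta^{-1}(V^*)=V$ for every level $V$. The map defined symmetrically is the inverse of $\Theta$. Both maps take clopen sets to tame sets, and hence tame sets to tame sets. Corresponding maps of the castles move all later levels in the same way, so $\Theta$ conjugates them. By (\ref{fill}) and its counterpart in $Y$, the relations of the castles increase to $F$ and to $H$.\qed

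\section{Sliding the edges}
In this section $\Gamma_k$ acts on $W$, and $\nu$ is a field of invariant measures such that $\nu_z$ is ergodic for $z\in\ex K$. We prove a uniform version of a lemma of Hjorth \cite{Hj}. The method of replacing one edge of a path by an edge between the ends of the path comes from there; see also \cite{MT}.

\begin{proposition}\label{slide}
There are a filtration $(F_j)$ and tame maps $\phi_1,\phi_2,\dots$ which together generate the orbit relation of $\Gamma_k$, such that
$$\wh{\dom\phi_j}\le\frac12,\qquad\sum_j\wh{\dom\phi_j}\le\frac k2-1 .$$
\end{proposition}

For a generator $s$, the open set $\{x:sx\ne x\}$ is a countable disjoint union of sets $U\sqcup sU$ with $U$ clopen. List all the resulting maps $s|_U$ as $\sigma_j:U_j\to W$. An {\it edge} is a pair $(j,u)$ with $u\in U_j$. It has index $j$ and source $u$, and it joins $u$ to $\sigma_ju$. We measure a set of edges by adding, over $j$, the measures of the sets of sources. The set of all edges has measure at most $k/2$, and $\wh U_j\le1/2$.

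A {\it state} consists of two things. The first is a retraction $r$ of $W$ onto a clopen set $B$, which agrees with elements of $\Gamma_k$ on the pieces of a finite clopen partition. We call its fibres {\it classes}. The second is a set of {\it deleted} edges, which is a finite union of sets $\{j\}\times U$ with $U$ clopen. We require:
\begin{itemize}
\item[(S1)] The set of deleted edges has measure $1-\wh B$.
\item[(S2)] For some $l$, the ends of every deleted edge are joined by a path of at most $l$ steps. Each step stays in a class or follows an undeleted edge of index at most $l$.
\end{itemize}
The initial state has $r=\mathrm{id}$ and no deleted edges. If $r=\gamma_i$ on the piece $W_i$, then the class of $b\in B$ consists of the distinct points $\gamma_i^{-1}b$ with $b\in\gamma_iW_i$. So the classes are those of a clopen castle.

A {\it route} is a sequence $b_0,\dots,b_t\in B$, $t\ge1$, together with undeleted edges joining the classes of consecutive points. By (S2), any two points of $B$ in the same orbit are joined by a route. All routes belong to countably many {\it types}. In a given type $b_0$ ranges over a clopen set, the indices of the edges are fixed, and the points $b_i$ and the sources of the edges are fixed translates of $b_0$.

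\begin{lemma}\label{merge}
Let $D=D_1\sqcup\dots\sqcup D_N\subseteq B$, with each $D_i$ clopen. Suppose that from each $x\in D_i$ there starts a route, of a type depending only on $i$, whose later points avoid $D_i\cup\dots\cup D_N$ and whose last point $y(x)$ is not in $D$. For every $x\in D$, merge the class of $x$ into the class of $y(x)$ and delete the first edge $e(x)$ of the route. The result is a state with base $B\setminus D$.
\end{lemma}
\proof For $x\in D_i$ the edge $e(x)$ joins the class of $x$ to the class of a point outside $D_i\cup\dots\cup D_N$. So $e$ is injective, the newly deleted edges have measure $\wh D$, and (S1) holds. If another edge of the route of $x$ is deleted, then it is $e(x')$ with $x'\in D_{i'}$ and $i'<i$. By induction on $i$, the ends of $e(x)$ are joined in the new state by a path of bounded length and with bounded indices. Substituting these paths into the old ones gives (S2).\qed

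\smallskip
A {\it later} state is one obtained by finitely many such moves.

\begin{lemma}\label{small}
Given a state, $n$ and $\e>0$, there is a later state with $\|B\|_n<\e$ in which every newly deleted edge has both ends in one class.
\end{lemma}
\proof Divide the one-edge routes with distinct ends into countably many types, so that in each type no initial point is also a final point. Almost every orbit is infinite, so almost every point of $B$ is an initial point. Given $\delta>0$, choose $N$ such that the initial points of the first $N$ types cover $B$ up to a set of $n$-th norm less than $\delta$.

Go through these $N$ types in order, matching the two ends of a route whenever both are still unmatched. Merge the matched pairs by Lemma \ref{merge}. Every unmatched initial point of these types has a matched neighbour, and a second move merges it into the class of that neighbour. The new base has $n$-th norm at most $\|B\|_n/2+\delta$. Now iterate with $\delta=\e/4$.\qed

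\begin{lemma}\label{charge}
Let $f:W\to\bZ$ be continuous, with $\wh f\le0$ on $K_n$. Given a state and $\e>0$, there is a later state with $\|(\bE f)^+\|_n<\e$, where $\bE$ is the average over the classes.
\end{lemma}
\proof Define the charge of $b\in B$ by $q(b)=\sum_{r(x)=b}f(x)$. Choose $M\ge1$ with $|q|\le M$. Put $B_+=\{q>0\}$, $B_-=\{q<0\}$ and
$$Q(p)=\int_Bq^+\,d\nu_p=\int(\bE f)^+\,d\nu_p .$$
List the types of routes, each infinitely often. We match points of $B_+$ with points of $B_-$, calling a point of $B_+\cup B_-$ {\it free} until it is matched. At step $i$, let $D_i$ be the set of free $x\in B_+$ from which there starts a route of the $i$-th type that ends at a free point of $B_-$ and has no free interior point. Match each such $x$ with the end of its route. These ends are distinct, being a fixed translate of $x$. The sets $D_i$ are clopen, and $D_1,\dots,D_N$ satisfy Lemma \ref{merge} for every $N$.

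No orbit contains a point of $B_+$ and a point of $B_-$ which both stay free forever. Indeed, take a shortest route between two such points. From some step on it has no free interior point, and its ends are matched when its type next comes up. For $z\in\ex K_n$, ergodicity and the inequality $\wh f(z)\le0$ now give
$$\sum_i\wh D_i(z)=\min\{\wh B_+(z),\wh B_-(z)\}\ge Q(z)/M .$$
By (\ref{bary}), $\sum_i\wh D_i\ge Q/M$ on all of $K_n$.

Perform the move given by $D_1,\dots,D_N$. Each merger adds two charges of opposite signs. So the bound $|q|\le M$ persists, and the new function $Q$ is at most $Q-\sum_{i\le N}\wh D_i$. These continuous functions decrease with $N$, and their limit is at most $(1-1/M)Q$. If $\max_{K_n}Q>0$, then by compactness a large $N$ multiplies this maximum by at most $1-1/(2M)$. Now iterate.\qed

\medskip\noindent{\it Proof of Proposition \ref{slide}.} List, each infinitely often, the pairs $(f,m)$ such that $f:W\to\bZ$ is continuous and $\wh f\le0$ on $K_m$. Stage $n$ of the construction has two halves. First apply Lemma \ref{charge} to the $n$-th pair, with $\e=1/n$. Let $l$ be as in (S2) for the resulting state, and let $J_n$ be the graph of the steps allowed there. Its balls of radius $l$ have at most $M_n$ points, for some $M_n$. Then apply Lemma \ref{small} to get $\|B\|_n<1/(nM_n)$. Let $F_n$ be the relation given by the classes at the end of stage $n$.

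By (S1), the edges deleted after stage $n$ have total measure at most $1/(nM_n)$ on $K_n$. Hence the restriction $\phi_j$ of $\sigma_j$ to the sources of the edges that are never deleted is tame. The set of all deleted edges has measure $1$, which gives the bound on the sum.

Consider an edge deleted by the end of the first half of stage $n$, and its path in $J_n$. The edges deleted in the second half lie in $F_n$. So the path uses only $F_n$ and the maps $\phi_j$, unless the source of our edge is within $J_n$-distance $l$ of the source of an edge deleted after stage $n$. The set of such points has measure at most $1/n$ on $K_n$. Letting $n\to\infty$, we see that $F=\bigcup F_n$ and the $\phi_j$ generate the orbit relation outside a null set.

It remains to check ergodicity. Let $z\in\ex K_m$, let $I$ be $F$-invariant with $\nu_z(I)>0$, and let $\nu'$ be $\nu_z$ conditioned on $I$. For each listed pair $(f,m)$,
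$$\int_If\,d\nu_z=\int_I\bE_nf\,d\nu_z\le\|(\bE_nf)^+\|_m\longrightarrow0 ,$$
so $\int f\,d\nu'\le0$. If $\nu'$ were outside the compact convex set $\nu(K_m)$, then Hahn--Banach separation, followed by rational approximation and scaling, would give a pair violating this inequality. Thus $\nu'$ is $\Gamma_k$-invariant. As $\nu_z$ is $\Gamma_k$-ergodic, $\nu_z(I)=1$.\qed

\section{The main construction}
We now work in a base system $(Y,T)$ for $K$. A {\it $T$-map} is a homeomorphism between clopen sets which is locally a power of $T$. We shall correct a measurable map on smaller and smaller sets until it becomes continuous. For one transformation and one measure, a scheme of this kind underlies the orbit realization theorem of Ormes \cite{Or}.

\begin{lemma}\label{approx}
Let $g:A\to A'$ be a $T$-map, $\psi:A\to A'$ a tame map and $\cQ$ a clopen partition of $A$. Given $n$ and $\e>0$, there is a $T$-map $g':A\to A'$ with $\|g'Q\sd\psi Q\|_n<\e$ for all $Q\in\cQ$.
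\end{lemma}
\proof Choose a clopen partition $(Q')_{Q\in\cQ}$ of $A'$ with $\|Q'\sd\psi Q\|_n<\e/3$. The sets $gQ$ and $\psi Q$ have equal measures. So by Lemma \ref{avg}, for large $j$ we have $\|\bE_j(1_{gQ}-1_{Q'})\|_n<2\e/3$ for all $Q$. Cut the clopen castle of $H_j$ along all the sets $gQ$ and $Q'$. In each tower permute the levels inside $A'$ so that, for every $Q$, as many levels of $gQ$ as possible go to levels of $Q'$. This defines a $T$-map $\sigma:A'\to A'$ with
$$\|\sigma gQ\sd Q'\|_n=\|\bE_j(1_{gQ}-1_{Q'})\|_n .$$
Take $g'=\sigma g$.\qed

\begin{proposition}\label{main}
Let $\phi_1,\phi_2,\dots$ be tame maps in $Y$ with $\sum_j\wh{\dom\phi_j}\le1/2$. There is a homeomorphism $h:Y_0\to Y_1$, preserving $\mu_p$ for all $p\in K$, such that $T$ and $h$ generate the same relation as $T$ and the $\phi_j$ outside a null set.
\end{proposition}
\proof By Lemmas \ref{sub} and \ref{comp} there are disjoint tame sets $D_j\subseteq Y_0$ and inner maps $\theta_j:D_j\to\dom\phi_j$. We construct successively finer clopen partitions $\cP_n$ of $Y_0$, $T$-maps $g_n:Y_0\to Y_1$ and tame maps $\psi_n:Y_0\to Y_1$ such that
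$$\psi_nP=g_nP=g_{n+1}P\qquad(P\in\cP_n).$$
Start with $\cP_0=\{Y_0\}$ and $g_0=\psi_0=T|_{Y_0}$. Step $n$ has three parts.

\smallskip\noindent\underline{\bf Insertion.} For $P\in\cP_{n-1}$, Lemma \ref{comp} gives an inner map $\eta_P$ from $\phi_n\theta_n(D_n\cap P)$ onto $\psi_{n-1}(D_n\cap P)$. Let $\psi=\eta_P\phi_n\theta_n$ on $D_n\cap P$, and $\psi=\psi_{n-1}$ outside $D_n$. We still have $\psi P=g_{n-1}P$.

\smallskip\noindent\underline{\bf Refinement.} If $n$ is odd, divide each $P\in\cP_{n-1}$ into clopen sets of diameter less than $1/n$. These form $\cP_n$, and we obtain $g_n$ by applying Lemma \ref{approx} to $g_{n-1}$ and $\psi$ on each $P$. If $n$ is even, divide the sets $g_{n-1}P$ in this way and apply the lemma to the inverse maps. This gives $g_n^{-1}$, and $\cP_n$ consists of the images of the pieces under $g_n^{-1}$. Since $\psi$ and $g_n$ preserve the measures, in both cases we can arrange that
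\begin{equation}\label{err}
\sum_{P\in\cP_n}\|\psi P\sd g_nP\|_n<2^{-n}.
\end{equation}

\noindent\underline{\bf Correction.} For $P\in\cP_n$ choose an inner map from $\psi P\setminus g_nP$ onto $g_nP\setminus\psi P$. If $x\in P$ and $\psi x\notin g_nP$, let $\psi_nx$ be the image of $\psi x$ under this map. Otherwise let $\psi_nx=\psi x$.

\smallskip
The meshes of $\cP_n$ and of $g_n\cP_n$ tend to zero. So there is a homeomorphism $h:Y_0\to Y_1$ with $hP=g_nP$ for all $n$ and $P\in\cP_n$. It preserves every $T$-invariant measure, and $\psi_nx\to hx$ outside a null set. A point is affected by at most one insertion. By (\ref{err}) and the Borel--Cantelli lemma, almost every point is affected by only finitely many corrections. For such a point $hx=\psi_nx$ for large $n$.

A correction moves the image of a point within its $T$-orbit. Therefore $hx$ is in the $T$-orbit of $\phi_j\theta_jx$ for almost every $x\in D_j$, and in the $T$-orbit of $x$ for almost every $x\notin\bigcup D_j$.\qed

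\section{The cost function}\label{scost}
In this section $k$ is finite. In each compact metrizable space fix a countable basis. Call finite unions of its members {\it simple open sets}, and their closures {\it simple closed sets}.

\begin{proposition}\label{nec}
Let $\Gamma_k$ act without finite orbits on a compact metrizable space. On the simplex of invariant measures, the cost is the limit of a decreasing sequence of lower semicontinuous affine functions with values in $[1,k/2]$.
\end{proposition}
\proof We have $1\le c\le k/2$, since an involution contributes at most $1/2$. Take an integer $t$ and finitely many triples $(\gamma_i,C_i,U_i)$, where $\gamma_i\in\Gamma_k$ and $C_i$ is a simple closed subset of the simple open set $U_i$. For a generator $s$, let $O_s$ be the set of $x$ not joined to $sx$ by a path of length at most $t$ in the graph of the maps $\gamma_i|_{C_i}$. This set is open. Thus
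$$\ell(\mu)=\sum_i\mu(U_i)+\sum_s\mu(O_s)$$
is lower semicontinuous. The maps $\gamma_i|_{C_i}$ and $s|_{O_s}$ generate the orbit relation, so $\ell\ge c$.

There are countably many such functions, and their infimum is $c$. Indeed, take a generating family of restrictions of group elements whose domains have total measure less than $c(\mu)+\e$. A large finite subfamily and a large $t$ give $\sum_s\mu(O_s)<\e$. This remains true after shrinking the domains to suitable compact sets. Then enlarge these to sets $C_i\subseteq U_i$ of almost the same measure.

List the functions as $\ell_2,\ell_3,\dots$ and put $\ell_1=k/2$. Let $c_n(\mu)$ be the minimum of $\sum_{i\le n}a_i\ell_i(\mu_i)$ over all ways of writing $\mu=\sum_{i\le n}a_i\mu_i$ as a convex combination of invariant measures. By compactness $c_n$ is lower semicontinuous. Each $\ell_i(\mu)$ is the $\mu$-integral of a bounded Borel function, so the ergodic decomposition gives $c_n(\mu)=\int\min_{i\le n}\ell_i\,d\rho_\mu$. Hence $c_n$ is affine and decreases to $\int c\,d\rho_\mu=c(\mu)$.\qed

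\smallskip
For the converse we use a base system for $K$, with $K_n=K$ for all $n$. Note that $\wh C$ is upper semicontinuous and affine for every closed $C\subseteq Y$.

\begin{lemma}\label{closed}
Let $C$ be a closed subset of a clopen set $V$. Let $v$ be an upper semicontinuous affine function with $\wh C\le v<\wh V$ on $K$. Then $v=\wh{C'}$ for a closed set $C'$ with $C\subseteq C'\subseteq V$.
\end{lemma}
\proof Write $v$ as the limit of continuous affine functions $f_1>f_2>\dots$, see \cite[Section I.1]{Al}. By compactness we may assume that $f_1<\wh V$. We find clopen sets $V=V_0\supseteq V_1\supseteq\dots\supseteq C$ with $f_{j+1}<\wh V_j<f_j$ for $j\ge1$, and take their intersection. Given $V_{j-1}$, put $g=(f_j+f_{j+1})/2$. By compactness, some clopen neighbourhood $U\subseteq V_{j-1}$ of $C$ has $\wh U<g$. Lemma \ref{sub} gives a tame subset of $V_{j-1}\setminus U$ of measure $g-\wh U$. Approximate it by a clopen subset of $V_{j-1}\setminus U$, and add $U$ to get $V_j$.\qed

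\smallskip
Put $m=k-2$. The tuples $h=(h_1,\dots,h_m)$ of homeomorphisms $Y_0\to Y_1$ form a completely metrizable space, under uniform convergence of the maps and their inverses. A tuple defines a graph on $Y$, possibly with multiple edges. It has a $T$-edge from $y$ to $Ty$ for each $y$, and an $i$-edge with source $x$ from $x$ to $h_ix$ for each $x\in Y_0$.

An {\it $n$-cycle at $x$} is a closed walk of length at most $n$ which starts from $x$ along an $i$-edge with source $x$, and whose further $i$-edges have sources at distance at least $1/n$ from $x$. A limit of $n$-cycles is an $n$-cycle. So for a clopen set $V$, the tuples with no $n$-cycle at any point of $V$ form an open set. The next lemma is a topological relative of the fact that a generic transformation is free from a given countable relation, cf.\ \cite{To}.

\begin{lemma}\label{kill}
Let $h$ be a tuple of $T$-maps, let $V\subseteq Y_0$ be clopen and let $n\ge1$. Arbitrarily close to $h$ there is a tuple of $T$-maps which agrees with $h$ outside $V$ and has no $n$-cycle at any point of $V$.
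\end{lemma}
\proof Divide $V$ into clopen pieces of diameter less than $1/n$. Fix a piece $V'$, an index $i$ and a word $w$ of length less than $n$ in the letters $T^{\pm1},h_l^{\pm1}$. The absence of $n$-cycles reading $wh_i$ at points of $V'$ is an open condition. There are finitely many triples $(V',i,w)$, so it suffices to treat one.

The set $N=\{x\in V':wh_ix=x\}$ is clopen, since $wh_i$ is a $T$-map and $T$ has no periodic points. Divide $N$ into very small clopen sets. Let $\sigma$ be the first return map of $T$ on each of them, and the identity outside $N$. Replace $h_i$ by $h_i\sigma$. In a new $n$-cycle of the given kind at $x\in V'$, all edges but the first are old edges. So $wh_i\sigma x=x$, where $w$ is evaluated on the old tuple. If $x\notin N$, this says that $x\in N$. If $x\in N$, then $\sigma x\in N$ and $wh_i\sigma x=\sigma x\ne x$. Both cases are impossible.\qed

\begin{proposition}\label{suf}
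Let $c_n:K\to[1,k/2]$ be lower semicontinuous affine functions decreasing to $c$. There are homeomorphisms $h_1,\dots,h_m:Y_0\to Y_1$ preserving every $\mu_p$, such that $\mu_p$ has cost $c(p)$ for the action of Subsection \ref{base}.
\end{proposition}
\proof Put $u=(k/2-c)/m$. The functions $(1-1/n)(k/2-c_n)/m$ are upper semicontinuous and affine, take values in $[0,1/2)$, and increase to $u$. By Lemma \ref{closed} they are the measures of an increasing sequence of closed subsets of $Y_0$. A difference of two closed sets is a countable disjoint union of closed sets. Hence $u=\sum_nv_n$, where the $v_n\ge0$ are upper semicontinuous and affine, and all partial sums are less than $1/2$ everywhere.

We construct closed sets $C_n$, clopen sets $V_n\supseteq C_n$ and tuples $h^{(n)}$ of $T$-maps. Start with $h^{(0)}_i=T|_{Y_0}$, and write $S_l=C_1\cup\dots\cup C_l$. At step $n$ choose a clopen set $V_n\subseteq Y_0\setminus S_{n-1}$ with $\wh V_n>v_n$ which contains, for each $1\le l<n$, the set
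\begin{equation}\label{cover}
\{x\in Y_0:d(x,S_l)\ge1/n\}\setminus(V_{l+1}\cup\dots\cup V_{n-1}).
\end{equation}
This is possible. The sets (\ref{cover}) are compact and miss $S_{n-1}$. The open set $Y_0\setminus S_{n-1}$ has measure $1/2-\sum_{l<n}v_l>v_n$, so by compactness of $K$ every large clopen subset has measure greater than $v_n$. Obtain $h^{(n)}$ from $h^{(n-1)}$ by applying Lemma \ref{kill} to $V_n$ and $n$. By Lemma \ref{closed} choose a closed $C_n\subseteq V_n$ with $\wh C_n=v_n$.

Make the successive perturbations so small that $h^{(n)}$ converges to a tuple $h$ satisfying all the open conditions obtained on the way. Then $h$ preserves every $\mu_p$. For each $n$ it has no $n$-cycle at a point of $V_n$, and it agrees with $h^{(n)}$ on $C_n$.

Let $S=\bigcup C_n$, so that $\wh S=u$. For $x\in S$ the points $h_ix$ lie in the $T$-orbit of $x$. Thus $T$ and the maps $h_i|_{Y_0\setminus S}$ generate the orbit relation. A cycle in their graph would contain an $i$-edge with source $x\notin S$, and it would be an $n$-cycle at $x$ for all large $n$. But by (\ref{cover}) the point $x$ lies in infinitely many $V_n$. So there are no cycles, and the cost of $\mu_p$ is $1+m(1/2-u(p))=c(p)$.\qed

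\section{A rigid family of relations}\label{srigid}
This section adapts the separability argument of Ozawa \cite{Oz}. By a theorem of Gromov and Olshanskii \cite[Theorem 1]{Oz}, there is a Kazhdan group $\Lambda_0=\langle g_1,\dots,g_r\rangle$ with uncountably many normal subgroups $N$ such that $\Lambda_0/N$ is infinite and simple. We may assume that uncountably many of them omit $g_1$. These form a Borel subset of $\{0,1\}^{\Lambda_0}$, which therefore contains a Cantor set $\cN_0$. Distinct $N,N'\in\cN_0$ satisfy $NN'=\Lambda_0$.

The group $\Lambda=\Lambda_0\times\bZ/2r\bZ$ is also Kazhdan. Fix a finite generating set $\Sigma\ni g_1$. There is $\kappa>0$ such that in any unitary representation, each vector $\xi$ is within $\kappa^{-1}\max_{s\in\Sigma}\|s\xi-\xi\|$ of an invariant vector.

Let $\Lambda$ act on $W_0=\{0,1\}^{\Lambda_0}\times\bZ/2r\bZ$ by the shift and the rotation. Let $\lambda_N$ be the product of the fair Bernoulli measure on $\{0,1\}^{\Lambda_0/N}\subseteq\{0,1\}^{\Lambda_0}$ and the uniform measure. It is nonatomic and ergodic, and it depends continuously on $N\in\cN_0$. Almost every point is fixed by $N$ and moved by $g_1$. The three involutions
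$$(x,2i-1)\leftrightarrow(x,2i),\quad(x,2i)\leftrightarrow(x,2i+1),\quad(x,2i-1)\leftrightarrow(g_ix,2i),$$
where $1\le i\le r$, have together the same orbits as $\Lambda$. So each $\lambda_N$ defines a $k$-relation for every $k\ge3$.

Now let a countable group $G$ act on a compact metrizable space $X$. A {\it pattern} is a family $t=(t_s)_{s\in\Sigma}$ of injective partial maps of $X$ such that $t_{g_1}$ has no fixed point, and each $t_s$ is a finite union of restrictions of elements of $G$ to disjoint simple closed sets. There are countably many patterns. Let $\mu$ be an invariant measure. By regularity, any family $(\tau_s)_{s\in\Sigma}$ of partial Borel isomorphisms along the orbits, with $\tau_{g_1}$ fixed point free, is extended by a pattern after removing a set of arbitrarily small measure.

Let $\Lambda$ act on $X^\Lambda$ by $(g\omega)(g')=\omega(g'g)$. Put $\pi(\omega)=\omega(1)$ and consider the closed set
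$$\Omega_t=\{\omega:\omega(1)\in\dom t_s\mbox{ and }\omega(s)=t_s\omega(1)\mbox{ for all }s\in\Sigma\}.$$
Write $d(P,P')=\sup_A|P(A)-P'(A)|$. We say that $(\mu,t)$ {\it $\e$-carries} $N$ if there is a $\Lambda$-invariant measure $P$ on the $N$-fixed points of $X^\Lambda$ with
$$d(\pi_*P,\mu)\le\e,\qquad P(\Omega_t)\ge1-\e .$$
For fixed $t$ and $\e$ this is a closed condition on $(\mu,N)$.

\begin{lemma}\label{one}
There is $\e_0>0$ such that for any pattern $t$ and any nonatomic invariant measure $\mu$, the pair $(\mu,t)$ $\e_0$-carries at most one $N\in\cN_0$.
\end{lemma}
\proof Suppose that $P$ and $P'$ witness that $N\ne N'$ are $\e$-carried. Disintegrate them over $\pi$ into measures $P_x$ and $P'_x$ on $\pi^{-1}(x)$, defined for all $x$. The marginals of
$$M=\int P_x\times P'_x\,d\mu(x)$$
are within $\e$ of $P$ and $P'$.

Let $s\in\Sigma$, and extend $t_s$ to an automorphism $\tau$ of $(X,\mu)$. Under $P$, the laws of $(\tau\pi\omega,s\omega)$ and $(\pi\omega,\omega)$ are within $\e$ of each other. Under $\int P_x\,d\mu$ they are therefore within $3\e$. This says that $\int d(s_*P_x,P_{\tau x})\,d\mu\le3\e$. The same holds for $P'$, so $d(s_*M,M)\le6\e$ for the diagonal action.

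Take a quasi-invariant measure $M_0\gg M$, and apply property (T) to the vector $(dM/dM_0)^{1/2}$ in the Koopman representation on $L^2(M_0)$. For probability densities $f,f'$ we have
$$\|\sqrt f-\sqrt{f'}\|_2^2\le\|f-f'\|_1\le2\|\sqrt f-\sqrt{f'}\|_2 .$$
It follows that $d(g_*M,M)=O(\sqrt\e)$ for all $g\in\Lambda$, with a constant depending only on $\kappa$. Since $\omega(1)=\omega'(1)$ holds $M$-almost surely, $\omega(g)=\omega'(g)$ holds with probability $1-O(\sqrt\e)$.

Choose $g\in N\cap g_1N'$. With probability $1-O(\e)$ we have $\omega(g)=\omega(1)$, $\omega'(g)=\omega'(g_1)$ and $\omega'\in\Omega_t$. For small $\e$ all these events can occur together. Then $\omega'(1)$ is a fixed point of $t_{g_1}$, a contradiction.\qed

\begin{lemma}\label{myc}
There is a Cantor set $\cN\subseteq\cN_0$ with the following property. If $N,N'\in\cN$, the measure $\mu$ is orbit equivalent to $\lambda_{N'}$, and $(\mu,t)$ $(\e_0/3)$-carries $N$, then $N=N'$.
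\end{lemma}
\proof For a pattern $t'$ on $W_0$, consider the pairs $(N,N')$ such that $(\lambda_{N'},t')$ $\e_0$-carries $N$. They form a closed subset of $\cN_0^2$, which is nowhere dense by Lemma \ref{one}. By Mycielski's theorem \cite[19.1]{Ke}, there is a Cantor set $\cN$ whose pairs of distinct points avoid all these countably many sets.

Let $\Theta$ be an orbit equivalence from $\mu$ to $\lambda_{N'}$, extended to a Borel map on $X$. Choose a pattern $t'$ extending the maps $\Theta t_s\Theta^{-1}$ outside a set of measure $\e_0/3$. Apply $\Theta$ in every coordinate to the witnessing measure $P$. The image shows that $(\lambda_{N'},t')$ $\e_0$-carries $N$, so $N=N'$.\qed

\begin{proposition}\label{rigid}
The measures $\lambda_N$, $N\in\cN$, are pairwise not orbit equivalent. If the spectrum of an action of a countable group on a compact metrizable space consists of the classes of the $\lambda_N$ with $N\in Z\subseteq\cN$, then $Z$ is $\sigma$-compact.
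\end{proposition}
\proof Fix $\e>0$ such that $\eta=\e/\kappa^2<2/9$ and $\max\{\e,2\eta\}\le\e_0/3$. Suppose that $\mu$ is orbit equivalent to $\lambda_N$. Transport the action of $\Lambda$ to $(X,\mu)$, and let $P$ be the law of $(gx)_{g\in\Lambda}$. Then $P$ is ergodic and lives on the $N$-fixed points. Also $\pi_*P=\mu$, and $P(\Omega_t)\ge1-\e$ for some pattern $t$. With Lemma \ref{myc} this proves the first claim.

Let $Z_t$ be the set of $N\in\cN$ for which there is an ergodic $P$ on the $N$-fixed points such that $\pi_*P$ is $G$-invariant and $P(\Omega_t)\ge1-\e$. The ergodic measures of an action of a Kazhdan group on a compact metrizable space form a closed set \cite{GW}. So $Z_t$ is compact. We have just seen that $Z\subseteq\bigcup_tZ_t$.

Conversely, let $P$ witness that $N\in Z_t$. Let $\zeta(\omega)$ be the $G$-ergodic component to which $\pi(\omega)$ belongs. Then $\zeta(s\omega)=\zeta(\omega)$ for $\omega\in\Omega_t$ and $s\in\Sigma$. By property (T) and the ergodicity of $P$, every $\zeta$-measurable set $I$ satisfies $P(I)(1-P(I))\le\eta$. In particular $P(I)\notin[1/3,2/3]$. So the law of $\zeta$ has an atom $\mu'$ of mass greater than $2/3$, and by the same inequality its mass is at least $1-2\eta$. Thus $d(\pi_*P,\mu')\le2\eta$, and $(\mu',t)$ $(\e_0/3)$-carries $N$. The ergodic measure $\mu'$ is orbit equivalent to some $\lambda_{N'}$ with $N'\in Z$. By Lemma \ref{myc}, $N=N'\in Z$.\qed

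\section{The main theorems}
\begin{theorem}\label{t1}
Let $3\le k\le\infty$, let $K$ be a metrizable Choquet simplex, and let a $k$-relation $R_z$ be given for each $z\in\ex K$. The following are equivalent.
\begin{itemize}
\item[(a)] There are a minimal action of $\Gamma_k$ on the Cantor set and an affine homeomorphism $p\mapsto\mu_p$ from $K$ onto its simplex of invariant measures, such that $\mu_z$ defines a relation isomorphic to $R_z$ for each $z\in\ex K$.
\item[(b)] There are an action of $\Gamma_k$ on a zero-dimensional compact metrizable space, closed faces $K_1\subseteq K_2\subseteq\dots$ covering $\ex K$, and an injective affine map $\nu$ from $\bigcup K_n$ to the invariant measures, continuous on each $K_n$, such that $\nu_z$ defines a relation isomorphic to $R_z$ for each $z\in\ex K$.
\end{itemize}
In (a), the generators $s_1,s_2$ can be taken from any base system for $K$.
\end{theorem}
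\proof Clearly (a) implies (b). Assume (b) and fix a base system. Proposition \ref{slide} gives a filtration and maps $\phi_j$. By Proposition \ref{dye} we may transport them to $Y$. We obtain tame maps $\phi_j$ in $Y$ which, together with $T$, generate a copy of $R_z$ on $(Y,\mu_z)$ for each $z\in\ex K$.

We distribute these maps among $k-2$ families, each with domains of total measure at most $1/2$. If $k$ is finite, use Lemma \ref{sub} to split every domain into $k-2$ parts of equal measure. If $k=\infty$, put one map in each family. Proposition \ref{main} replaces the $i$-th family by a homeomorphism $h_i$. The action of Subsection \ref{base} then satisfies (a).\qed

\begin{theorem}\label{t2}
Let $3\le k\le\infty$.
\begin{itemize}
\item[(i)] If $\ex K$ is finite or countable, then (a) holds for every choice of the $k$-relations $R_z$.
\item[(ii)] Let $Z$ be a nonempty $\sigma$-compact metrizable space, and let $(a_z)_{z\in Z}$ be a continuous family of ergodic actions of $\Gamma_k$ on $[0,1]$. There are a minimal Cantor action of $\Gamma_k$ and a bijection $z\mapsto\mu_z$ from $Z$ onto its set of ergodic measures, such that $\mu_z$ is orbit equivalent to $a_z$ for all $z$.
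\item[(iii)] Every nonempty countable union of spectra of Cantor actions of $\Gamma_k$ without finite orbits is the spectrum of a minimal Cantor action of $\Gamma_k$.
\item[(iv)] There is a minimal Cantor action of $\Gamma_k$ whose spectrum consists of all $k$-relations.
\end{itemize}
\end{theorem}
\proof We first verify (b) when $\ex K$ is an increasing union of compact sets $Z_n$, and $R_z$ is given by an action $a_z$ on $[0,1]$ which is continuous on each $Z_n$. The barycenters of the measures on $Z_n$ form a closed face $K_n$, affinely homeomorphic to $\Prob(Z_n)$. Take a sequence of continuous functions $f_i:K\to[0,1]$ which separates points and includes the rational constants. Define $\theta_z:[0,1]\to\{0,1\}^\bN$ by letting $\theta_z(x)_i=1$ if and only if $x\le f_i(z)$. Let $\nu_z$ be the law of $(\theta_z(a_z(\gamma)x))_{\gamma\in\Gamma_k}$.

This is a shift invariant measure isomorphic to $a_z$, and it depends continuously on $z\in Z_n$. It determines the numbers $f_i(z)$, and hence $z$. Extend $\nu$ by (\ref{bary}). The extension is injective by uniqueness of the ergodic decomposition, so (b) holds. Taking the $Z_n$ finite proves (i).

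(ii) Write $Z$ as an increasing union of compact sets, and let $Z'$ be the topological sum of their successive differences. This space is locally compact and second countable, and the family is still continuous on it. If $Z'$ is not compact, identify the point at infinity of its one-point compactification with a point of $Z'$. In either case we get a compact metrizable space $Z''$ with the same points as $Z$, whose topology agrees with that of $Z'$ on each compact subset of $Z'$. Apply the first part of the proof to $K=\Prob(Z'')$.

(iii) Let $X_1,X_2,\dots$ be the given spaces, and assume that $X_1$ has an invariant measure $p_0$. Let $W$ be the one-point compactification of their disjoint union, and let $K$ be the set of invariant measures vanishing at infinity. It is a face of a simplex, so it generates a lattice cone. Give $K$ the topology induced by the injective affine map
$$p\mapsto\big(p|_{X_1}+(1-p(X_1))p_0,\ p|_{X_2},\ p|_{X_3},\dots\big).$$
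The image consists of the sequences $(m_i)$ of finite positive invariant measures with $m_1(X_1)=1$ and $m_1\ge\big(\sum_{i\ge2}m_i(X_i)\big)p_0$. It is compact in the product of the weak$^*$ topologies. So $K$ is a metrizable Choquet simplex. The measures on $X_1\cup\dots\cup X_n$ form a closed face $K_n$ with its usual topology, and (b) holds with $\nu_p=p$.

(iv) The dyadic odometer $Y$ is a base system for the one-point simplex. Let $\Gamma_k$ act by $(gw)(\gamma)=w(\gamma g)$ on
$$W=\{w\in Y^{\Gamma_k}:w(s_i\gamma)=s_iw(\gamma)\mbox{ for all $\gamma$ and }i=1,2\}.$$
Evaluation at $1$ commutes with $s_1$ and $s_2$, so there are no finite orbits. By (i) and the last sentence of Theorem \ref{t1}, every $k$-relation comes from an action on $Y$ with the given $s_1,s_2$. That action embeds in $W$ by $y\mapsto(\gamma y)_\gamma$. Now apply Theorem \ref{t1} to the whole simplex of invariant measures of $W$.\qed

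\begin{theorem}\label{t3}
Let $3\le k<\infty$, let $K$ be a metrizable Choquet simplex and let $c:K\to\bR$. The pair $(K,c)$ is, up to affine homeomorphism, the simplex of invariant measures and the cost function of a minimal Cantor action of $\Gamma_k$ if and only if $c$ is the pointwise limit of a decreasing sequence of lower semicontinuous affine functions $K\to[1,k/2]$.

A nonempty set $A\subseteq\bR$ is the set of costs of the ergodic measures of such an action if and only if it is an analytic subset of $[1,k/2]$.
\end{theorem}
\proof The first statement combines Propositions \ref{nec} and \ref{suf}. It shows that $c$ is Borel, so $c(\ex K)$ is analytic.

Conversely, let $g:\bN^\bN\to A$ be a continuous surjection, where $0\in\bN$. For $x\in\{0,1\}^\bN$ let $\beta(x)$ list the lengths of the blocks of zeros preceding the successive ones of $x$, continued by zeros if there are only finitely many ones. The function $f=g\circ\beta$ has range $A$. It is the pointwise limit of the locally constant functions $f_j(x)=f(x_0\dots x_j00\dots)$. Apply the first statement to $K=\Prob(\{0,1\}^\bN)$ and the functions $c_n(p)=\int\sup_{j\ge n}f_j\,dp$.\qed

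\begin{theorem}\label{t4}
Let $3\le k\le\infty$. There is a continuous family $(a_N)_{N\in\cN}$ of pairwise not orbit equivalent ergodic actions of $\Gamma_k$, indexed by a Cantor set, such that for nonempty $Z\subseteq\cN$ the following are equivalent.
\begin{itemize}
\item $Z$ is $\sigma$-compact.
\item The classes of the $a_N$, $N\in Z$, form the spectrum of a minimal Cantor action of $\Gamma_k$.
\item They form the spectrum of an action of some countable group on some compact metrizable space.
\end{itemize}
\end{theorem}
\proof Let $\Gamma_k$ act on $W_0$ through the three involutions of Section \ref{srigid}, the other generators acting trivially. Embed $W_0$ in $\bR$. The distribution function of $\lambda_N$ transports this action to an action $a_N$ on $[0,1]$. It takes a clopen set to a finite union of intervals depending continuously on $N$, so the family is continuous. Now apply Theorem \ref{t2}(ii) and Proposition \ref{rigid}.\qed

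\medskip\noindent{\bf Note:} We do not treat general non-amenable groups. Theorem \ref{t2}(i) cannot hold for all of them, since for a Kazhdan group $\ex K$ has to be closed \cite{GW}. When $\ex K$ is not $\sigma$-compact, Theorem \ref{t1} reduces the realization problem to actions that need not be minimal, but it does not describe the realizable families in purely measurable terms.

\end{document}
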